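\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\zrmn}{\mathcal{Z}_{r}^{m,n}}
\newcommand{\zrkmn}{\mathcal{Z}_{r,k}^{m,n}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Components of determinantal jet schemes]{Shellability and Hilbert series of the components of jet schemes of determinantal varieties}
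\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the irreducible components of the jet schemes of generic determinantal varieties, for all sizes, ranks and orders, and in every characteristic. We find generators for the prime ideal of each component and show that its leading term ideal is the Stanley--Reisner ideal of an explicit shellable complex. Each component is a flat degeneration of a product of determinantal varieties, so its Hilbert series is a product of classical ones. For the principal component this proves the whole of a conjecture of Chen and Zuo, whose Hilbert series assertion was recently established in characteristic zero by Xu and Zuo. We also show that the components are normal and Cohen--Macaulay, compute their $a$-invariants, decide which are Gorenstein, and give a closed formula for the Hilbert series of the entire reduced jet scheme.
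\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of any characteristic and integers $1\le r\le m\le n$. The $m\times n$ matrices of rank less than $r$ form the determinantal variety $\zrmn$. It is normal and Cohen--Macaulay, and its ideal, generated by the $r\times r$ minors, degenerates to the Stanley--Reisner ideal of a shellable complex. For $0\le j\le m$, let $H_j(z)$ be the Hilbert series of the variety of $m\times n$ matrices of rank \emph{at most} $j$. Thus $H_0=1$, $H_m=(1-z)^{-mn}$, and by \cite{CH},
$$
H_j(z)=\frac{\det_{1\le a,b\le j}\left(\sum_{e\ge0}\binom{m-a}{e}\binom{n-b}{e}z^e\right)}{z^{\binom j2}(1-z)^{j(m+n-j)}} .
$$
This variety has $a$-invariant $-jn$, and for $0<j<m$ it is Gorenstein exactly when $m=n$; see \cite{BH,BV,CH}.

For $k\ge1$, consider the matrix $X(t)=X_0+X_1t+\dots+X_{k-1}t^{k-1}$, where the $X_l=(x_{ij}^{(l)})$ are $m\times n$ matrices of independent variables. Let $V$ be the set of these variables and $R=\F[V]$, with the standard grading. The jet scheme $\zrkmn$ is defined by the vanishing modulo $t^k$ of the $r\times r$ minors of $X(t)$. Its study was begun by Ko\v{s}ir and Sethuraman \cite{KS1}, and Docampo \cite{Do} showed that for $1<r<m$ it has $k+1-\lceil k/r\rceil$ irreducible components. The closure of the set of jets over the smooth locus of $\zrmn$ is called the principal component.

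For $r=k=2$, the ideal of the principal component and a Gr\"obner basis were found in \cite{KS2}, and Jonov \cite{Jo} proved that the resulting complex is shellable. Ghorpade, Jonov and Sethuraman \cite{GJS} deduced that the Hilbert series is $H_1^2$, and suggested that an analogous result holds for all $r$ and $k$. Chen and Zuo \cite[Conj.~1.2]{CZ} conjectured that the principal component always has a shellable initial complex and Hilbert series $H_{r-1}^k$. They treated the cases $r=m=n$ and $(r,m,k)=(3,3,2)$; for $(r,m,k)=(2,2,3)$ see \cite{CXZ}. Very recently Xu and Zuo \cite{XZ} proved the Hilbert series assertion in characteristic zero, using a deformation of $\F[t]/(t^k)$ and invariant theory. Their theorem leaves open shellability, positive characteristic, and the other components.

We settle these three questions together. Call $\lambda=(\lambda_1,\dots,\lambda_m)\in\Z^m$ a \emph{type} if $0\le\lambda_1\le\dots\le\lambda_m\le k$. Let $Z_\lambda$ be the closure of the set of $m\times n$ matrices over $\F[t]/(t^k)$ with Smith form $\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_m})$. Every component of $\zrkmn$ is of this form. For the principal one, $\lambda$ consists of $r-1$ zeros followed by $k$'s. We first show (Theorem~\ref{equations}) that the prime ideal of $Z_\lambda$ is
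\begin{equation}\label{ideal}
\I_\lambda=\big\langle\, [t^l]P \;:\; P \text{ a $j\times j$ minor of } X(t),\ 1\le j\le m,\ l<\lambda_1+\dots+\lambda_j \,\big\rangle ,
\end{equation}
where $[t^l]P$ is the coefficient of $t^l$ in $P$. Set-theoretic equations of this kind were given in \cite[Thm.~C]{CZ}. The variety $Z_\lambda$ is strongly $F$-regular in positive characteristic and has rational singularities in characteristic zero (Theorem~\ref{sing}). Next we identify the leading term ideal of $\I_\lambda$ with the Stanley--Reisner ideal of an explicit shellable complex (Theorem~\ref{shell}). Finally we prove (Theorem~\ref{hilb}) that the Hilbert series of $Z_\lambda$ is
\begin{equation}\label{product}
H_{\kappa_0}(z)H_{\kappa_1}(z)\cdots H_{\kappa_{k-1}}(z),\qquad\text{where } \kappa_l=|\{i:\lambda_i\le l\}| .
\end{equation}
Both assertions of the Chen--Zuo conjecture follow, in every characteristic. As applications we obtain the $a$-invariant, a Gorenstein criterion, and the Hilbert series of the union of all the components.

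The proofs draw on several earlier ideas. The equations come from the straightening law of Sottile and Sturmfels \cite{SS} and from Knutson's Frobenius splittings \cite{Kn}. The shelling is a periodic counterpart of the greedy shelling of subword complexes \cite{KM2,PS}. Our array of variables has no first position at which to start an induction, so we construct the shelling from a minimization problem instead. The deformation in the last section is the one in \cite{XZ}, with the ranks allowed to vary.

There is also closely related work that we do not use. For $m=n$, block companion matrices exhibit $Z_\lambda$ as a slice of one of the rank varieties of Eisenbud and Saltman \cite{ES}. They proved that those varieties are Gorenstein with rational singularities, and studied similar deformations; see \cite{MvdK} for nilpotent orbit closures in positive characteristic. The equations \eqref{ideal} are analogues of those for nilpotent orbit closures \cite{We} and for affine Grassmannian slices \cite{KMWY}.

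\section{Orbits, Antidiagonals and Splittings}

This section fixes notation and records the tools needed later. We write $x_+=\max(x,0)$.

\subsection{Orbits}
Let $M_k$ be the space of $m\times n$ matrices over $\F[t]/(t^k)$. The orbits of $\GL_m(\F[[t]])\times\GL_n(\F[[t]])$ on $M_k$ are indexed by types. For $0\le j\le m$ and $s\in\Z$, put
$$
\sigma_j(\lambda)=\lambda_1+\dots+\lambda_j,\qquad d_s(\lambda)=\sum_{i=1}^m(s-\lambda_i)_+=\max_{0\le j\le m}\big(js-\sigma_j(\lambda)\big).
$$
We omit $\lambda$ when it is understood. For $1\le s\le k$, let $T_s$ be the block Hankel matrix $(X_{\alpha+\beta-s-1})_{1\le\alpha,\beta\le s}$, where $X_l=0$ for $l<0$. It represents multiplication by $X(t)$ modulo $t^s$, so its rank at a point of type $\nu$ is $d_s(\nu)$. The closure order below is that of \cite{Do}; we include a proof valid in any characteristic.

\begin{lemma}\label{orbits}
For $X\in M_k$ of type $\nu$, the following are equivalent:
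{\rm(a)} $X\in Z_\lambda$;
{\rm(b)} $\I_\lambda$ vanishes at $X$;
{\rm(c)} $\rank T_s(X)\le d_s(\lambda)$ for $1\le s\le k$;
{\rm(d)} $\sigma_j(\nu)\ge\sigma_j(\lambda)$ for all $j$.
\end{lemma}

\begin{proof}
The formula for $d_s$ as a maximum shows that (d) implies (c). The converse follows by taking $s=\lambda_j$, for which $d_s(\lambda)=js-\sigma_j(\lambda)$. Let $\hat\nu$ be the sequence of Smith exponents, possibly infinite, of the polynomial matrix $X(t)$ over $\F[[t]]$. Then (b) says that $\sigma_j(\hat\nu)\ge\sigma_j(\lambda)$ for all $j$. Since $d_s(\hat\nu)=d_s(\nu)$ for $s\le k$, the same argument shows that (b) is equivalent to (c). Clearly (a) implies (c).

Assume (d), with $\nu\ne\lambda$. Let $i$ be the first index with $\sigma_i(\nu)>\sigma_i(\lambda)$, and let $j>i$ be the first later index at which equality holds, if there is one. Lower $\nu_i$ by $1$ and, if $j$ exists, raise $\nu_j$ by $1$. The result is a type $\nu'$ that still satisfies (d). The families
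$$
t^{\nu_i}+\eps t^{\nu_i-1}\qquad\text{and}\qquad
\begin{pmatrix}t^{\nu_i}&\eps t^{\nu_i-1}\\0&t^{\nu_j}\end{pmatrix}
$$
show that $Z_\nu\subseteq Z_{\nu'}$. Induction on $\sum_j\sigma_j(\nu)$ gives (a).
\end{proof}

Replacing $k$ by $k+c$ and each $\lambda_i$ by $\lambda_i+c$ amounts to multiplying $X(t)$ by $t^c$. It does not change the ring $R/\I_\lambda$. We call this operation a \emph{shift}.

\subsection{Antidiagonals}\label{anti}
Regard $\Z^2$ as the set of \emph{cells} of an infinite matrix, the first coordinate increasing to the south and the second to the east. The cell $(i+m\alpha,\,j+n\beta)$, where $1\le i\le m$ and $1\le j\le n$, has \emph{level} $l=\alpha+\beta$. Its \emph{entry} is $x_{ij}^{(l)}$ if $0\le l<k$, and $0$ if $l<0$. Write $h_{ab}$ for the entry of the cell $(a,b)$. The cells carrying a given variable form one orbit under translation by $(m,-n)$. Sets invariant under this translation are called \emph{periodic}.

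Let $Q(a,b)$ be the set of cells $(a',b')$ with $a'\le a$ and $b'\le b$. Only finitely many of them have nonnegative level. We call $Q(m\alpha,n\beta)$ a \emph{block quadrant of order} $s=\alpha+\beta-1$. For $1\le s\le k$ its entries form the matrix $T_s$, bordered by zeros. An \emph{antidiagonal} is a finite sequence of cells, each strictly north and strictly east of the preceding one.

A term order on $R$ is \emph{antidiagonal} if
\begin{equation}\label{swap}
h_{ab}h_{a'b'}\prec h_{ab'}h_{a'b}
\end{equation}
whenever $a<a'$, $b<b'$ and all four entries are variables. By repeated use of \eqref{swap}, the leading term of a minor of $T_s$ is then its antidiagonal term, and the minor is zero if that term is zero. Our main example, the \emph{standard order}, is the graded reverse lexicographic order in which $x_{ij}^{(l)}$ increases with the lexicographic order on $(l,i,j)$. It satisfies \eqref{swap} because $h_{ab}$ is smaller than the other three entries. Up to reversing the numbering of the rows and columns, it is the order used in \cite{KS2,Jo,CZ}.

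\begin{definition}
Let $\Delta_\lambda$ be the simplicial complex of all $\Gamma\subseteq V$ such that, for $1\le s\le k$, every antidiagonal of $T_s$ with all its entries in $\Gamma$ has at most $d_s$ cells. A variable may occur more than once on such an antidiagonal.
\end{definition}

For $1\le i\le m$, place a \emph{rook} in every cell $(i+m\alpha,\,i+n\beta)$ of level $\lambda_i$. Each row then contains exactly one rook, and each column at most one. Let $\rho(a,b)$ be the number of rooks in $Q(a,b)$. A set $S$ of cells, periodic or not, is \emph{admissible} if for all $(a,b)$, every antidiagonal in $S\cap Q(a,b)$ has at most $\rho(a,b)$ cells. Since $\rho$ vanishes at cells of negative level, an admissible set contains no such cell. On a block quadrant of order $s$, the number of rooks is $d_s$.

\begin{lemma}\label{blocks}
Let $\gamma\subseteq Q(a,b)$ be an antidiagonal of more than $\rho(a,b)$ cells, all of nonnegative level. Then for some $1\le s\le k$, more than $d_s$ cells of $\gamma$ lie in a block quadrant of order $s$. This quadrant can be taken inside the smallest block quadrant containing $(a,b)$.
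\end{lemma}

\begin{proof}
Write $(a,b)=(i+m\alpha,j+n\beta)$ and $l=\alpha+\beta$, and define $\kappa_l$ as in \eqref{product} for all $l\in\Z$. Counting the translates of each rook gives
$$
\rho(a,b)=d_{l-1}+\min(i,\kappa_{l-1})+\min(j,\kappa_{l-1})+\big(\min(i,j,\kappa_l)-\kappa_{l-1}\big)_+ .
$$
This equals $d_{l+1}$ if $i,j\ge\kappa_l$, equals $d_{l-1}+i+j$ if $i,j\le\kappa_{l-1}$, and equals $d_l+\min(i,j)$ otherwise. Now $Q(a,b)$ lies in a block quadrant of order $l+1$. Deleting its last $i$ rows or its last $j$ columns puts it in one of order $l$, and deleting both puts it in one of order $l-1$. Each deleted row or column removes at most one cell of $\gamma$. Hence some block quadrant, of order $s$ say, contains more than $d_s$ cells of $\gamma$, and necessarily $s\ge1$. If $s>k$, then $d_s=d_k+m(s-k)$, and we delete $m(s-k)$ further rows.
\end{proof}

For $\Gamma\subseteq V$, let $\widehat\Gamma$ consist of the cells with entry in $\Gamma$ and all cells of level at least $k$. By Lemma~\ref{blocks}, $\Gamma\in\Delta_\lambda$ if and only if $\widehat\Gamma$ is admissible.

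\subsection{Frobenius Splittings}
Let $A$ be a ring of characteristic $p>0$. A \emph{splitting} of $A$ is an additive map $\theta:A\to A$ with $\theta(1)=1$ and $\theta(a^pb)=a\theta(b)$. An ideal $I$ is \emph{compatible} if $\theta(I)\subseteq I$, and a closed set is compatible if its radical ideal is. Compatible ideals are radical, and their sums, intersections and minimal primes are compatible \cite[\S1.2]{BK}. We use the following result of Knutson \cite{Kn}.

\begin{proposition}\label{knutson}
Let $f$ be a homogeneous polynomial over a perfect field of characteristic $p>0$ whose leading monomial, for some term order, is squarefree. Then the polynomial ring has a splitting for which the hypersurface $f=0$ is compatible and every compatible ideal has a squarefree leading term ideal.
\end{proposition}

In \cite{Kn} the leading monomial is the product of all the variables. One reduces to that case by multiplying $f$ by the missing ones.

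\section{Equations and Singularities}

We begin with the principal component over the matrices of rank at most one. Take an $m\times(m+n)$ matrix of generic polynomials of degree $k$ in a variable $u$. For $\beta=(\beta_1<\dots<\beta_m)$, let $p_\beta(u)=\sum_{b=0}^{mk}p_\beta^{(b)}u^b$ be its maximal minor on the columns $\beta$. Put $p_\alpha^{(a)}\le p_\beta^{(b)}$ if $a\le b$ and $\alpha_i\le\beta_{i+b-a}$ for $1\le i\le m-b+a$. The next statement is from \cite[Thm.~2 and \S2]{SS}.

\begin{proposition}\label{asl}
This poset is a distributive lattice with rank function $b(m+n)+\sum_i(\beta_i-i)$. Over any field, the algebra generated by all the $p_\beta^{(b)}$ is an algebra with straightening law on this lattice, and also on the opposite lattice.
\end{proposition}

\begin{lemma}\label{rankone}
If $\lambda_2=\dots=\lambda_m=k$, then $\I_\lambda$ is prime.
\end{lemma}

\begin{proof}
If $\lambda_1=k$, then $\I_\lambda$ is generated by the variables. Otherwise, after a shift, we may assume that $\lambda_1=0$. Put $Y(u)=u^kX(1/u)$, a generic matrix of degree $k$ with no constant term. The generators of $\I_\lambda$ express that all minors of $Y(u)$ have degree at most $k$.

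Let $\tau=(n+1,\dots,n+m)$, and let $j(\beta)$ be the number of entries of $\beta$ that are at most $n$. The interval from $p_\tau^{(0)}$ to $p_\tau^{(k)}$ consists of the $p_\beta^{(b)}$ with $j(\beta)\le b\le k$. Let $A$ be the quotient of the algebra in Proposition~\ref{asl} by the generators outside this interval. It is an algebra with straightening law on the interval, and so it is Cohen--Macaulay of dimension $k(m+n)+1$ \cite[\S5]{BV}. Put
$$
A'=A/\langle p_\tau^{(0)}-1,\ p_\tau^{(1)},\dots,p_\tau^{(k)}\rangle .
$$
Specializing the generic matrix to $(Y(u)\mid I_m)$ gives a homomorphism $A'\to R/\I_\lambda$.

To invert it, write the generic matrix as $(P\mid N)$ with $N$ square. The $j\times j$ minors of $\operatorname{adj}(N)P$ are the polynomials $\pm p_\tau(u)^{j-1}p_\beta(u)$ with $j(\beta)=j$. Over $A'$ we have $p_\tau(u)=1$. Thus $\operatorname{adj}(N)P$ becomes a matrix without constant term whose minors are the $\pm p_\beta(u)$, all of degree at most $k$. Sending $Y(u)$ to this matrix gives the inverse, so $A'\cong R/\I_\lambda$.

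After inverting $x_{11}^{(0)}$, the generators coming from $2\times2$ minors express all variables in terms of the $k(m+n-1)$ variables of the first row and column. These take arbitrary values on $Z_\lambda$, subject to $x_{11}^{(0)}\ne0$. Hence this localization of $R/\I_\lambda$ is a localized polynomial ring. By Lemma~\ref{orbits}, $A'$ therefore has a single minimal prime, is generically reduced, and has dimension $k(m+n-1)=\dim A-(k+1)$. The last equality shows that $A'$ is Cohen--Macaulay. So it has no embedded primes, and it is a domain.
\end{proof}

To pass to other types we must know that certain intersections are reduced. Let $\B$ and $\B^-$ be the groups of matrices in $\GL_n(\F[[t]])$ that are respectively upper and lower triangular modulo $t$. When $m=n$, let $\B^-$ act on the left of square matrices and $\B$ on the right.

\begin{lemma}\label{split}
Suppose that $m=n$ and $\operatorname{char}\F=p>0$. Fix $K>nk$, and let $R'\supseteq R$ be the coordinate ring of $M_K$. There is a splitting of $R'$ with the following properties.
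\begin{enumerate}
\item[(i)] The preimage in $M_K$ of every closed $\B^-\times\B$-stable subset of $M_k$ is compatible.
\item[(ii)] Compatible ideals have squarefree leading term ideals for the standard order.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \S\ref{anti} with $K$ in place of $k$. Let $D_l=[t^l]\det X(t)$ for $l<K$, and let $\delta_j$ be the northwest $j\times j$ minor of $X_0$. The cells carrying the variables of a monomial of $D_l$ form the graph of a bijection $\Z\to\Z$. If two of them are in northwest--southeast position, they carry different variables, and the exchange \eqref{swap} yields a larger monomial of $D_l$. So the leading monomial corresponds to a decreasing bijection, and $a+b$ is constant on its cells. Summing over its $n$ variables shows that the constant is $n+1+l$. The leading monomial of $\delta_j$ lies on $a+b=j+1$. Thus
$$
f=\delta_1\cdots\delta_{n-1}D_0D_1\cdots D_{K-1}
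$$
has a squarefree leading monomial. Take the splitting given by Proposition~\ref{knutson}. It satisfies (ii), and the zero set of each factor of $f$ is compatible.

For $l<K$, let $U_l\subset M_K$ be the locus where the determinant has order exactly $l$. It is open in the compatible set $D_0=\dots=D_{l-1}=0$, which is irreducible by Lemma~\ref{orbits} applied to $(0,\dots,0,l)$. Since $K>l$, the rule $X\mapsto X\B$ defines a map from $U_l$ onto a Schubert variety in the affine flag variety $\GL_n(\F((t)))/\B$. The image consists of the lattice flags whose first member has colength $l$ in $\F[[t]]^n$. The fibres are the $\B$-orbits, and there are local sections through all points. Also, $\B^-$ is conjugate to $\B$ by a permutation matrix. By the Bruhat decomposition (see \cite[\S1]{Ma}), the $\B^-\times\B$-orbits in $U_l$, ordered by closure, therefore form a finite Bruhat interval. In particular this poset is graded, and each of its intervals of length two has two middle elements \cite[Ch.~2]{BB}.

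We show by descending induction that the closure in $M_K$ of each of these orbits is compatible, following the usual argument for Schubert varieties. Gaussian elimination shows that $\delta_1\cdots\delta_{n-1}\ne0$ defines a single orbit in $U_l$, which is the dense one. Its closure is compatible. The orbits it covers give the components of its complement $\delta_1\cdots\delta_{n-1}=0$, so their closures are compatible too. Any other orbit $O$ is covered by two distinct orbits $O_1,O_2$. Then $\overline O$ is a component of $\overline{O_1}\cap\overline{O_2}$, which completes the induction.

In (i) we may assume that the subset is irreducible, since the group is connected. Its preimage $Y$ is then irreducible and stable. It contains a matrix $X(t)+t^kI_n$ with $\deg X<k$, whose determinant has order at most $nk<K$. If $l$ is the least order of the determinant on $Y$, then $Y\cap U_l$ is dense in $Y$. So $Y$ is the closure of an orbit in $U_l$.
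\end{proof}

\begin{theorem}\label{equations}
For every type $\lambda$, the ideal $\I_\lambda$ is the prime ideal of $Z_\lambda$. Its leading term ideal for the standard order is squarefree.
\end{theorem}

\begin{proof}
First let $m=n$ and $\operatorname{char}\F>0$. To prove primality we may shift, and so assume that $d_s\le s$ for $1\le s\le k$. Write $X(t)=X^{<s}(t)+t^sE(t)$ with $\deg X^{<s}<s$. Let $J_s\subset R$ be generated by the coefficients of $t^l$, for $l<js-d_s$, in the $j\times j$ minors of $X^{<s}$, for all $j$. This is the extension to $R$ of the ideal \eqref{ideal} of the type $(s-d_s,s,\dots,s)$ in $M_s$. So $J_s$ is prime by Lemma~\ref{rankone}. By the formula for $d_s$ as a maximum, its zero set is the stable set $\rank T_s\le d_s$. Lemma~\ref{split} shows that $J_1+\dots+J_k$ is radical, and by Lemma~\ref{orbits} it is the ideal of $Z_\lambda$.

A $j\times j$ minor of $X^{<s}=X-t^sE$ is an $R[t]$-linear combination of terms $t^{s(j-i)}P$, where $P$ is an $i\times i$ minor of $X$ and $0\le i\le j$. Modulo $\I_\lambda$, such a term is divisible by $t$ to the power $s(j-i)+\sigma_i\ge js-d_s$. Hence $J_s\subseteq\I_\lambda$. Since $\I_\lambda$ vanishes on $Z_\lambda$, it is the ideal of $Z_\lambda$. Lemma~\ref{split}, applied with the original $k$, now shows that $\LT(\I_\lambda)$ is squarefree.

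Next let $m<n$, still in positive characteristic, and put $\lambda'=(\lambda,k,\dots,k)\in\Z^n$. Grade the ring for $n\times n$ matrices by giving degree $1$ to the variables in the last $n-m$ rows and degree $0$ to the others. Then $\I_{\lambda'}$ is homogeneous, and the degree zero parts of $\I_{\lambda'}$ and $\LT(\I_{\lambda'})$ are $\I_\lambda$ and $\LT(\I_\lambda)$. Both assertions follow.

Finally, the generators \eqref{ideal} have integer coefficients. So $\LT(\I_\lambda)$ has the same monomial generators in characteristic zero as in all large characteristics. It is therefore squarefree, $\I_\lambda$ is radical, and Lemma~\ref{orbits} applies.
\end{proof}

\begin{theorem}\label{sing}
The ring $R/\I_\lambda$ is normal and Cohen--Macaulay. It is strongly $F$-regular if $\operatorname{char}\F>0$, and has rational singularities if $\operatorname{char}\F=0$.
\end{theorem}

\begin{proof}
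Let $\operatorname{char}\F=p>0$. We use these facts from \cite[\S3]{HH}. Strong $F$-regularity implies normality and the Cohen--Macaulay property, and passes to direct summands. Moreover, an $F$-finite domain $A$ is strongly $F$-regular if, for some $y\neq0$, the ring $A_y$ is so and some $p^{-1}$-linear map $A\to A$ sends $y$ to $1$.

The grading in the last proof makes $R/\I_\lambda$ a direct summand of the corresponding ring for square matrices. So assume that $m=n$, and induct on $n$. The cases $n=1$ and $\lambda_1=k$ are trivial. In the others we shift so that $\lambda_1=0$. Let $y=x_{11}^{(0)}$ and $A=R'/\I_\lambda R'$, with $R'$ as in Lemma~\ref{split}. Taking the Schur complement of the $(1,1)$ entry identifies the open set $y\ne0$ of $Z_\lambda$ with the product of $Z_{(\lambda_2,\dots,\lambda_n)}$ and an open subset of an affine space. By induction $A_y$ is strongly $F$-regular.

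Since $y$ is the smallest variable of a reverse lexicographic order, $\LT(\I_\lambda+\langle y\rangle)=\LT(\I_\lambda)+\langle y\rangle$. So $\I_\lambda+\langle y\rangle$ is radical, and its zero set is $\B^-\times\B$-stable. By Lemma~\ref{split}, $A$ has a splitting $\theta$ with $\theta(yA)\subseteq yA$. The map $a\mapsto\theta(y^{p-1}a)/y$ sends $y$ to $1$, as required.

In characteristic zero the ring is thus of strongly $F$-regular type. It has rational singularities by \cite{Sm}, and in particular is normal and Cohen--Macaulay.
\end{proof}

\section{Shellability}

We shall partition the admissible sets into intervals in a way that commutes with translation by $(m,-n)$. Restricting the partition to periodic sets will give the shelling.

View the cell $c=(p,q)$ as a unit square whose corners are the lattice \emph{points}
$$
\NW=(p-1,q-1),\quad \NE=(p-1,q),\quad \SW=(p,q-1),\quad \SE=(p,q).
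$$
Let $S$ be a set of cells. An \emph{$S$-route} is an infinite path of lattice points in which each step goes one unit north, one unit east, or diagonally from $\SW$ to $\NE$ across a cell of $S$, and all but finitely many steps go north. It \emph{ends in column} $b$ if its second coordinate is eventually $b$. The sets of cells crossed by the $S$-routes from $(p,q)$ that end in column $b\ge q$ are exactly the antidiagonals of $S$ in $(-\infty,p]\times(q,b]$.

The \emph{$a$-cost} of a route that ends in column $b$ and has $e$ diagonal steps is $\rho(a,b)-e$. For $S$ admissible and $p\le a$, define
$$
\phi_a(p,q)=\phi^S_a(p,q)=\min\big(a-p,\ \text{least $a$-cost of an $S$-route from }(p,q)\big).
$$
The costs here are nonnegative by admissibility, so the minimum exists. Write $\phi^S$ for the family $(\phi_a^S)_{a\in\Z}$. Clearly
\begin{equation}\label{monotone}
T\subseteq S\ \Longrightarrow\ \phi^T\ge\phi^S\ \text{ pointwise.}
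\end{equation}

\begin{lemma}\label{phi}
Let $S$ be admissible and $p\le a$.
\begin{enumerate}
\item[(i)] $\rho(a,q)-\rho(p,q)\le\phi_a(p,q)\le\rho(a,q)$.
\item[(ii)] For a cell $c$ in row $p$, let $\chi$ be $1$ if $c\in S$ and $0$ otherwise. Then
$$\phi_a(\SW)=\min\big(\phi_a(\NW),\ \phi_a(\SE),\ \phi_a(\NE)-\chi\big).$$
\item[(iii)] A step north or east increases $\phi_a$ by $0$ or $1$.
\item[(iv)] $\phi_{a+1}(p,q)-\phi_a(p,q)$ is weakly increasing in $q$ and in $p\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The route going due north gives the upper bound. A route ending in column $b\ge q$ costs at least $\rho(a,b)-\rho(p,b)\ge\rho(a,q)-\rho(p,q)$, and the last number is also at most $a-p$.

(ii) Classify the routes from $\SW$ by their first step. The terms of the form $a-p$ in the definition of $\phi_a$ contribute $a-p$ to both sides.

(iii) The increase is nonnegative by (ii). Deleting a row or a column removes at most one cell from an antidiagonal. This gives the upper bound, except for a step east when the optimal route goes due north. In that case use $\rho(a,q+1)\le\rho(a,q)+1$.

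(iv) Let $w$ be the column of the rook in row $a+1$. Then $\rho(a+1,b)-\rho(a,b)$ is $0$ for $b<w$ and $1$ for $b\ge w$. So at any point, $\phi_{a+1}-\phi_a$ is $0$ if $\phi_a$ is attained by a route ending in a column less than $w$, and is $1$ otherwise.

Let $P=(p,q)$ and $P'=(p',q')$ with $p\le p'\le a$ and $q\le q'$. Suppose that $\phi_a(P')$ is attained by a route $L'$ ending in column $b'<w$. It suffices to show that $\phi_a(P)$ is attained by a route ending in a column at most $b'$.

Suppose first that $\phi_a(P)=a-p$. Discard the cells crossed by $L'$ in rows greater than $p$. The remaining cells are crossed by a route from $P$ ending in column $b'$, of cost at most $(a-p')+(p'-p)=a-p$, as required.

Otherwise $\phi_a(P)$ is attained by a route $L$, which we may assume to end in a column $b>b'$. The route $L'$ reaches first coordinate $p$ weakly east of $P$, and it ends west of $L$. So $L$ and $L'$ share a lattice point. Exchange their tails there. The total cost is unchanged, so both new routes are optimal, and the one from $P$ ends in column $b'$.
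\end{proof}

For an admissible set $S$ define two sets of cells, which depend only on $\phi^S$:
\begin{align*}
S^+&=\{(p,q):\ \phi_a(\SW)<\phi_a(\NE)\text{ for all }a\ge p\},\\
S^-&=\{(p,q):\ \phi_a(\SW)<\min(\phi_a(\NW),\phi_a(\SE))\text{ for some }a\ge p\}.
\end{align*}
By parts (ii) and (iii) of Lemma~\ref{phi}, $S^-\subseteq S\subseteq S^+$.

\begin{lemma}\label{interval}
If $S$ is admissible and $S^-\subseteq T\subseteq S^+$, then $T$ is admissible and $\phi^T=\phi^S$.
\end{lemma}

\begin{proof}
Write $\phi=\phi^S$, and let $P=(p,q)$ with $p\le a$. Along a $T$-route from $P$, the function $\phi_a$ never decreases, and it increases at each diagonal step because $T\subseteq S^+$. If the route has $e$ diagonal steps and ends in column $b$, Lemma~\ref{phi}(i) gives $\phi_a(P)+e\le\rho(a,b)$. Taking $p=a$ shows that $T$ is admissible. For general $p$ it shows that $\phi^T\ge\phi$.

For the reverse inequality we may assume that $\phi_a(P)<a-p$. Construct an infinite path from $P$ as follows. Step north or east if this can be done without changing $\phi_a$. If it cannot, the cell to the northeast belongs to $S^-$, and we cross it diagonally. By Lemma~\ref{phi}(ii), this raises $\phi_a$ by exactly $1$. At a point $P'$ reached after $e$ diagonal steps, we therefore have $\phi_a(P')=\phi_a(P)+e$. We also have $\phi_p(P')\ge e$, because the crossed cells lie in $S^+$.

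Let $q_0$ be the largest column of a rook in the rows $p+1,\dots,a$. Then $\rho(a,b)=\rho(p,b)+a-p$ for all $b\ge q_0$. If the second coordinate of $P'$ were at least $q_0$, we would get
$$
\phi_a(P)+e=\phi_a(P')=\phi_p(P')+a-p\ge e+a-p,
$$
contrary to assumption. So the path is a $T$-route, ending in some column $b$. Far enough north $\rho(\cdot,b)$ vanishes, and there $\phi_a=\rho(a,b)$ along the route by Lemma~\ref{phi}(i). Hence the route has $a$-cost $\phi_a(P)$, and $\phi^T_a(P)\le\phi_a(P)$.
\end{proof}

\begin{lemma}\label{maximal}
If $S$ is admissible, then $S^+$ is maximal among all admissible sets.
\end{lemma}

\begin{proof}
We first claim that, for $p\le a$, the set $S^+$ contains an antidiagonal of $\phi_a(p,q)$ cells in $(p,a]\times(-\infty,q]$.

Start at $(p,q)$, and step south or west as long as this can be done without changing $\phi_a$. Suppose that $\phi_a>0$ and neither step is possible. Then we are at the corner $\NE$ of a cell $c$, in some row $p'\le a$, with
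$$
\phi_a(\NE)-\phi_a(\NW)=\phi_a(\NE)-\phi_a(\SE)=1 .
$$
By Lemma~\ref{phi}(iv), the first difference is weakly increasing in $a$ and the second is weakly decreasing. So for every $a'\ge p'$, at least one of the two differences for $\phi_{a'}$ equals $1$. Hence $c\in S^+$. Cross $c$ to its corner $\SW$, which lowers $\phi_a$ by exactly $1$ by Lemma~\ref{phi}(ii), and continue. The function $\phi_a$ vanishes at points with first coordinate $a$, and at all points far enough west. So we eventually reach the value $0$, and the crossed cells prove the claim.

Now let $c=(p,q)\notin S^+$. For some $a\ge p$ we have $\phi_a(\NE)=\phi_a(\SW)=e$, say. Since $e\le a-p$, the value $\phi_a(\NE)$ is attained by a route. Thus for some $b\ge q$, the set $S$ contains an antidiagonal of $\rho(a,b)-e$ cells in $(-\infty,p-1]\times(q,b]$. The claim provides an antidiagonal of $e$ cells of $S^+$ in $(p,a]\times(-\infty,q-1]$. Joining the two through $c$ gives an antidiagonal of $\rho(a,b)+1$ cells in $Q(a,b)$. So $S^+\cup\{c\}$ is not admissible.
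\end{proof}

\begin{corollary}\label{order}
\begin{enumerate}
\item[(i)] If $\Gamma$ is a facet of $\Delta_\lambda$, then $\widehat\Gamma$ is maximal among all admissible sets, periodic or not.
\item[(ii)] The facets of $\Delta_\lambda$ can be listed as $\Gamma_1,\Gamma_2,\dots$ so that, for each $i$, the subsets of $\Gamma_i$ contained in no earlier facet have a unique minimal element.
\end{enumerate}
\end{corollary}

\begin{proof}
Call two faces $\Gamma,\Gamma'$ equivalent if $\phi^{\widehat\Gamma}=\phi^{\widehat{\Gamma'}}$. Let $S=\widehat\Gamma$. Since $S$ and the set of rooks are periodic, so are $S^-$ and $S^+$. By Lemma~\ref{interval}, the class of $\Gamma$ consists of the $\Gamma'\subseteq V$ with $S^-\subseteq\widehat{\Gamma'}\subseteq S^+$. This is an interval of subsets of $V$. Its top element corresponds to $S^+$, and is a facet by Lemma~\ref{maximal}. This proves (i), and shows that the classes correspond bijectively to the facets.

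List the finitely many classes so that pointwise larger functions $\phi$ come first. By \eqref{monotone}, the union of the first $i$ classes is a subcomplex, namely the one generated by $\Gamma_1,\dots,\Gamma_i$. So the subsets in (ii) form the $i$th class, which is an interval.
\end{proof}

It remains to relate $\Delta_\lambda$ to $\I_\lambda$. We need the theorem of Knutson and Miller \cite[Thm.~B]{KM1}, in the form given in \cite[Ch.~16]{MS}.

\begin{proposition}\label{km}
Let $w$ be a finite partial permutation matrix, and let $\rho_w(a,b)$ be the rank of its northwest $a\times b$ submatrix. In a generic matrix of the same size, take the minors of size $\rho_w(a,b)+1$ of the northwest $a\times b$ submatrix, for all $(a,b)$. They form a Gr\"obner basis for any term order that selects the antidiagonal term of every minor.
\end{proposition}

\begin{lemma}\label{lift}
Fix an antidiagonal term order on $R$. If $0\ne f\in\I_\lambda$ and $\Gamma$ is a facet of $\Delta_\lambda$, then $\LT(f)$ involves a variable outside $\Gamma$.
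\end{lemma}

\begin{proof}
Choose integer weights $\omega_v$, $v\in V$, such that $\LT(f)$ is the unique term of $f$ of least weight, and the right side of each inequality \eqref{swap} has smaller weight than the left. This is possible because only finitely many comparisons of monomials are involved.

Attach an independent variable $y_c$ to each cell $c$ of level between $0$ and $k-1$, with the same weight as the entry of $c$. Keep zeros in the cells of negative level. Let $G$ be the set of nonzero minors of size $d_s+1$ of this new array that lie in a block quadrant of order $s$, for $1\le s\le k$. For a polynomial $g$, define $g^\eps$ by multiplying each variable by $\eps$ raised to its weight, and then dividing by the lowest power of $\eps$ that occurs. For $g\in G$, the reduction of $g^\eps$ modulo $\eps$ is the antidiagonal term of $g$.

We claim that $\eps$ is a nonzerodivisor modulo $\langle g^\eps:g\in G\rangle$. It suffices to prove this for the finitely many variables and block quadrants inside $Q(mN,nN)$, for each $N\ge1$. Apply Proposition~\ref{km} to the rooks in $(-mN,mN]\times(-nN,nN]$, a rectangle containing all cells of $Q(mN,nN)$ of nonnegative level. By Lemma~\ref{blocks}, the relevant elements of $G$, together with the variables in cells of negative level, already form a Gr\"obner basis. So these elements of $G$ and their antidiagonal terms generate ideals with the same Hilbert function. Each graded piece of the quotient by the $g^\eps$ is therefore a finite $\F[\eps]$-module of constant fibre dimension, hence free. This proves the claim.

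Let $c\notin\widehat\Gamma$ be a cell of nonnegative level. By Corollary~\ref{order}(i) and Lemma~\ref{blocks}, some $g_c\in G$ has antidiagonal term $\pm y_cM_c$, where the monomial $M_c$ involves only cells of $\widehat\Gamma$. Choose the $g_c$ compatibly with translation by $(m,-n)$. For $\xi\in\F[[\eps]]^V$, we evaluate $y_c$ at $\xi$ as $\xi_v$, where $v$ is the entry of $c$. Put $\xi_v=1$ for $v\in\Gamma$. The conditions $g_c^\eps(\xi)=0$ then amount to one equation for each $v\notin\Gamma$, of the form
$$
\xi_v=\eps\cdot(\text{a polynomial in $\eps$ and the unknowns}).
$$
By Hensel's lemma they have a solution with $\xi_v\in\eps\F[[\eps]]$ for all $v\notin\Gamma$.

Let $\mathfrak a\subseteq\F[[\eps]]$ be the ideal generated by all $g^\eps(\xi)$ with $g\in G$. Since $\widehat\Gamma$ is admissible, the antidiagonal term of any $g\in G$ is $\pm y_cM$ for some $c\notin\widehat\Gamma$ and some monomial $M$. For a suitable sign, $M_cg^\eps\pm Mg_c^\eps$ is divisible by $\eps$. By the claim, the quotient lies in $\langle g^\eps:g\in G\rangle$. Evaluating at $\xi$ gives $g^\eps(\xi)\in\eps\mathfrak a$. Thus $\mathfrak a=\eps\mathfrak a$, and $\mathfrak a=0$.

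The point $(\eps^{\omega_v}\xi_v)_{v\in V}$ over $\F((\eps))$ therefore satisfies $\rank T_s\le d_s$ for all $s$. By Lemma~\ref{orbits} and the Nullstellensatz, $f$ vanishes there, so $f^\eps(\xi)=0$. Reducing modulo $\eps$ shows that $\LT(f)$ vanishes at the indicator vector of $\Gamma$.
\end{proof}

\begin{theorem}\label{shell}
For every type $\lambda$, the complex $\Delta_\lambda$ is pure and shellable. For every antidiagonal term order, $\LT(\I_\lambda)$ is its Stanley--Reisner ideal.
\end{theorem}

\begin{proof}
Let $J$ be the Stanley--Reisner ideal. Lemma~\ref{lift} gives $\LT(\I_\lambda)\subseteq J$. The minors of $T_s$ of size $d_s+1$ lie in $\I_\lambda$, by Lemma~\ref{orbits} and Theorem~\ref{equations}. Their leading terms are their antidiagonal terms, so $J\subseteq\sqrt{\LT(\I_\lambda)}$. For the standard order, Theorem~\ref{equations} now gives $\LT(\I_\lambda)=J$. Hence $J$ and $\I_\lambda$ have the same Hilbert function, and the inclusion $\LT(\I_\lambda)\subseteq J$ is an equality for every antidiagonal order.

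The initial complex of a prime ideal is pure \cite{KaS}. For a pure complex, a list as in Corollary~\ref{order}(ii) is a shelling \cite[\S5.1]{BH}.
\end{proof}

For $k=2$ and $\lambda=(0,2,\dots,2)$, the complex $\Delta_\lambda$ is the one studied in \cite{Jo,GJS}, with rows and columns numbered in reverse.

\section{Hilbert series}

Choose distinct $c_0,\dots,c_{k-1}\in\F$. Let $W_\lambda$ be the variety of polynomial matrices $X(t)$ of degree less than $k$ with $\rank X(c_l)\le\kappa_l$ for all $l$. By interpolation, a linear change of coordinates identifies $W_\lambda$ with a product of $k$ determinantal varieties. So its Hilbert series is \eqref{product}. Knowing the equations of $Z_\lambda$, we can determine the limit of $W_\lambda$ as the points $c_l$ come together.

\begin{theorem}\label{hilb}
For every type $\lambda$, the variety $Z_\lambda$ is a flat degeneration of $W_\lambda$, and the Hilbert series of $R/\I_\lambda$ is $\prod_{l=0}^{k-1}H_{\kappa_l}(z)$. In particular, in every characteristic, the principal component of $\zrkmn$ has Hilbert series $H_{r-1}(z)^k$.
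\end{theorem}

\begin{proof}
Give $x_{ij}^{(l)}$ weight $l$. Let $L$ be the ideal generated by the lowest weight forms of the polynomials vanishing on $W_\lambda$. It defines a flat degeneration of $W_\lambda$ with the same Hilbert series. We show that $L=\I_\lambda$.

Let $P(t)=\sum_eP_et^e$ be a $j\times j$ minor of $X(t)$, so that $P_e$ has weight $e$. At each point of $W_\lambda$, the polynomial $P(t)$ is divisible by $\prod_l(t-c_l)^{(j-\kappa_l)_+}$. This product has degree $\sum_l|\{i\le j:\lambda_i>l\}|=\sigma_j$. The coefficients of the remainder of $P(t)$ on division by it vanish on $W_\lambda$. For $e<\sigma_j$, the coefficient of $t^e$ in the remainder is $P_e$ plus an $\F$-linear combination of the $P_{e'}$ with $e'\ge\sigma_j$. Hence $P_e\in L$, and $\I_\lambda\subseteq L$.

Conversely, let $A(t)$ and $B(t)$ be polynomial matrices over $\F$ of sizes $m\times m$ and $m\times n$. Let $D_\eps(t)$ be the diagonal matrix with $i$th entry $\prod_{l<\lambda_i}(t-\eps c_l)$. Let $X_\eps(t)$ be the remainder of $AD_\eps B$ modulo $\prod_{l<k}(t-\eps c_l)$. It depends polynomially on $\eps$, and $\rank X_\eps(\eps c_l)\le\kappa_l$. Thus $X_\eps(\eps t)\in W_\lambda$ for every $\eps$.

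Substitute this matrix into a polynomial $g$ that vanishes on $W_\lambda$, divide by $\eps$ raised to the lowest weight in $g$, and put $\eps=0$. We find that the lowest weight form of $g$ vanishes at $A\operatorname{diag}(t^{\lambda_i})B$ modulo $t^k$. These matrices include all those of type $\lambda$. So $L$ vanishes on $Z_\lambda$, and $L\subseteq\I_\lambda$ by Theorem~\ref{equations}.
\end{proof}

The next corollary extends the two applications given in \cite{GJS} to all components.

\begin{corollary}
The $a$-invariant of $R/\I_\lambda$ is $-n\sum_i(k-\lambda_i)$. The ring is Gorenstein if and only if $m=n$ or $\lambda_1=\lambda_m$. In particular, for $r\ge2$ the principal component of $\zrkmn$ has $a$-invariant $-kn(r-1)$, and is Gorenstein exactly when $m=n$.
\end{corollary}

\begin{proof}
The rings $R/\I_\lambda$ and $\F[W_\lambda]$ are graded Cohen--Macaulay domains with the same Hilbert series. For such rings the series determines the $a$-invariant and, by \cite[Thm.~4.4]{St}, the Gorenstein property. The ring $\F[W_\lambda]$ is a tensor product of determinantal rings. So its $a$-invariant is $-n\sum_l\kappa_l=-n\sum_i(k-\lambda_i)$, and it is Gorenstein if and only if each factor is. This means that $m=n$ or that every $\kappa_l$ is $0$ or $m$.
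\end{proof}

Finally, we assemble the components.

\begin{corollary}\label{whole}
For all $1\le r\le m\le n$ and $k\ge1$, the reduced scheme underlying $\zrkmn$ has Hilbert series
$$
H_{r-1}^{\,k}+(H_m-H_r)\sum_{e=\lceil k/r\rceil}^{k-1}H_m^{\,k-1-e}\prod_{l=0}^{e-1}H_{r-\lceil (k-l)/e\rceil}.
$$
\end{corollary}

\begin{proof}
For $\lceil k/r\rceil\le e\le k$, let $\lambda^e$ be the type with $\sigma_j(\lambda^e)=(k+e(j-r))_+$. A matrix of type $\nu$ lies in $\zrkmn$ if and only if $\sigma_r(\nu)\ge k$. In that case $e=\nu_r$ lies in the stated range, and $\sigma_j(\nu)\ge\sigma_j(\lambda^e)$ for all $j$. By Lemma~\ref{orbits}, $\zrkmn$ is the union of the $Z_{\lambda^e}$.

For $e<k$, let $\mu^e$ be obtained from $\lambda^e$ by raising its last $m-r$ entries from $e$ to $e+1$. Then $\sigma_j(\mu^e)$ is the larger of $\sigma_j(\lambda^e)$ and $\sigma_j(\lambda^{e+1})$. We claim that
$$
\Big(\bigcap_{e'\le e}\I_{\lambda^{e'}}\Big)+\I_{\lambda^{e+1}}=\I_{\mu^e}.
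$$
The left side is clearly contained in the right. The generators \eqref{ideal} of the right side with $j\le r$ lie in every $\I_{\lambda^{e'}}$ with $e'\le e$, and those with $j>r$ lie in $\I_{\lambda^{e+1}}$. This proves the claim.

Write $H(\lambda)$ for the Hilbert series of $R/\I_\lambda$. By the claim, the series we seek is
$$
H(\lambda^k)+\sum_{e=\lceil k/r\rceil}^{k-1}\big(H(\lambda^e)-H(\mu^e)\big).
$$
For $\lambda^e$ we have $\kappa_l=r-\lceil(k-l)/e\rceil$ when $l<e$, and $\kappa_l=m$ when $l\ge e$. For $\mu^e$ the only change is that $\kappa_e=r$. Now apply Theorem~\ref{hilb}.
\end{proof}

Passing to the reduced scheme in Corollary~\ref{whole} is necessary. For example, let $m=n=k=3$ and $r=2$, in characteristic zero. Then $[t^4]\det X(t)$ vanishes at every point of $\zrkmn$, because $\sigma_2\ge3$ forces $\sigma_3\ge5$. Specialize $X(t)$ to $(x_0+x_1t+x_2t^2)I_3$. This coefficient becomes $3x_2(x_0x_2+x_1^2)$, which is not in the image $\langle x_0^2,\,x_0x_1,\,2x_0x_2+x_1^2\rangle$ of the ideal of the jet scheme.

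\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CXZ} Y. Chen, Y. Xu and H. Zuo, Hilbert series of second order jets of determinantal varieties, arXiv:2507.00681.

\bibitem{CZ} Y. Chen and H. Zuo, On jet schemes of determinantal varieties, arXiv:2506.22898.

\bibitem{CH} A. Conca and J. Herzog, On the Hilbert function of determinantal rings and their canonical module, \emph{Proc. Amer. Math. Soc.} 122 (1994), 677--681.

\bibitem{Do} R. Docampo, Arcs on determinantal varieties, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2241--2269.

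\bibitem{ES} D. Eisenbud and D. Saltman, Rank varieties of matrices, in \emph{Commutative Algebra}, MSRI Publ. 15, Springer, 1989.

\bibitem{GJS} S. R. Ghorpade, B. Jonov and B. A. Sethuraman, Hilbert series of certain jet schemes of determinantal varieties, \emph{Pacific J. Math.} 272 (2014), 147--175.

\bibitem{HH} M. Hochster and C. Huneke, Tight closure and strong $F$-regularity, \emph{M\'em. Soc. Math. France} 38 (1989), 119--133.

\bibitem{Jo} B. Jonov, Initial complex associated to a jet scheme of a determinantal variety, \emph{J. Pure Appl. Algebra} 215 (2011), 806--811.

\bibitem{KaS} M. Kalkbrener and B. Sturmfels, Initial complexes of prime ideals, \emph{Adv. Math.} 116 (1995), 365--376.

\bibitem{KMWY} J. Kamnitzer, D. Muthiah, A. Weekes and O. Yacobi, Reducedness of affine Grassmannian slices in type A, arXiv:1611.06775.

\bibitem{Kn} A. Knutson, Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

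\bibitem{KM2} A. Knutson and E. Miller, Subword complexes in Coxeter groups, \emph{Adv. Math.} 184 (2004), 161--176.

\bibitem{KM1} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, \emph{Ann. of Math.} 161 (2005), 1245--1318.

\bibitem{KS1} T. Ko\v{s}ir and B. A. Sethuraman, Determinantal varieties over truncated polynomial rings, \emph{J. Pure Appl. Algebra} 195 (2005), 75--95.

\bibitem{KS2} T. Ko\v{s}ir and B. A. Sethuraman, A Groebner basis for the $2\times2$ determinantal ideal mod $t^2$, \emph{J. Algebra} 292 (2005), 138--153.

\bibitem{Ma} P. Magyar, Affine Schubert varieties and circular complexes, arXiv:math/0210151.

\bibitem{MvdK} V. B. Mehta and W. van der Kallen, A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices, \emph{Compositio Math.} 84 (1992), 211--221.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

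\bibitem{PS} V. Pilaud and C. Stump, EL-labelings and canonical spanning trees for subword complexes, in \emph{Discrete Geometry and Optimization}, Fields Inst. Commun. 69, Springer, 2013.

\bibitem{Sm} K. E. Smith, $F$-rational rings have rational singularities, \emph{Amer. J. Math.} 119 (1997), 159--180.

\bibitem{SS} F. Sottile and B. Sturmfels, A sagbi basis for the quantum Grassmannian, \emph{J. Pure Appl. Algebra} 158 (2001), 347--366.

\bibitem{St} R. P. Stanley, Hilbert functions of graded algebras, \emph{Adv. Math.} 28 (1978), 57--83.

\bibitem{We} J. Weyman, The equations of conjugacy classes of nilpotent matrices, \emph{Invent. Math.} 98 (1989), 229--245.

\bibitem{XZ} Y. Xu and H. Zuo, Hilbert series of jet schemes of determinantal varieties, arXiv:2611.40141.

\end{thebibliography}

\end{document}
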